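\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cont}{\mathfrak c}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\subs}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}
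\newcommand{\add}[2]{{}^\frown(#1,#2)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\cl}{cl}

\title{\bf Elementary submodels and the space of irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A topological space $X$ that belongs to an elementary submodel $M$ has a natural reflection $X_M$.
Tall proved that $X=X_M$ whenever $X_M$ is homeomorphic to the real line, and asked whether the same holds for the irrationals.
We show that the answer is consistently negative, and that a negative answer is equiconsistent with an $\omega_1$-Erd\H os cardinal.
In our model one zero-dimensional space reflects to every zero-dimensional separable metrizable space that is nowhere locally compact and nowhere countable.
This gives, in that model, a complete description of the nowhere countable separable metrizable spaces that are proper reflections of Tychonoff spaces.
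\end{abstract}

\noindent
{\footnotesize{\bf Mathematics Subject Classification (2020)}
{\bf Primary:} 54A35, 03E35. {\bf Secondary:} 03C62, 03E55, 54F65.}

\tableofcontents

\section{Introduction}

Let $\langle X,\tau\rangle$ be a topological space that belongs to an elementary submodel $M$ of $H(\theta)$, where $\theta>\cont$ is a large regular cardinal. How much of $X$ can be recovered from the part seen by $M$?
Following Junqueira and Tall~\cite{JT}, we write $X_M$ for the set $X\cap M$ with the topology generated by $\{U\cap M\colon U\in\tau\cap M\}$.
We call $X_M$ a \emph{reflection} of $X$, and we call it \emph{proper} if $X\ne X_M$.
Proper reflections are easy to find. For instance, if $M$ is countable then $\RR_M$ is a copy of the rationals.

Tall~\cite{T1} discovered that a proper reflection is never homeomorphic to $\RR$, nor to any other uncountable locally compact separable metrizable space.
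He also showed that without local compactness this statement is independent of ZFC.
The most natural space not covered by his theorem is the subject of his paper~\cite{T2}, where the following ``irrational problem'' is posed.

\begin{question}[Tall]\label{q:tall}
Suppose that $X_M$ is homeomorphic to the space of irrationals. Must $X=X_M$?
\end{question}

It follows from~\cite{KT,T1} that the answer is positive if $0^\#$ does not exist.
Further partial results are in~\cite{T2}, and Welch~\cite{W} studied the large cardinal consequences of a negative answer. See also Usuba~\cite{U} for more on the spaces $X_M$.
As far as we know, no counterexample has been constructed from any large cardinal hypothesis. We prove the following.

\begin{theorem}\label{thm:equi}
The following statements are equiconsistent over {\rm ZFC}.
\begin{enumerate}
\item[\rm(i)] There is an $\omega_1$-Erd\H os cardinal.
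\item[\rm(ii)] Some proper reflection is homeomorphic to the irrationals.
\item[\rm(iii)] {\rm CH} holds, and some non-metrizable zero-dimensional Hausdorff space has a reflection homeomorphic to the irrationals.
\end{enumerate}
\end{theorem}

Call a space \emph{nowhere countable} if all its nonempty open sets are uncountable, and \emph{nowhere locally compact} if none of them has compact closure.
The next statement, whose arguments are essentially those of Tall~\cite{T1}, indicates why the irrationals are the critical case.

\begin{proposition}\label{prop:reals}
Let $X\in M$ be a Tychonoff space such that $X_M$ has no isolated points.
If $[0,1]\not\subs M$, then $X_M$ is zero-dimensional and nowhere locally compact.
\end{proposition}

\begin{proof}
A continuous real function in $M$ remains continuous on the reflection of its domain, since preimages of rational intervals belong to $M$.
Fix $r\in(0,1)\setminus M$. Given an open $U\in M$ and $x\in U\cap M$, choose a continuous $f\colon X\to[0,1]$ in $M$ with $f(x)=0$ and $f=1$ outside $U$.
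As $f$ omits the value $r$ on $X\cap M$, the set $\{y\in X\cap M\colon f(y)<r\}$ is a clopen neighborhood of $x$ in $X_M$ contained in $U$.

Now suppose that $U\in M$ is nonempty and open, and that the closure of $U\cap M$ in $X_M$ is compact.
By elementarity this closure is $F\cap M$, where $F=\cl U$.
Every open cover of $F$ that belongs to $M$ has a finite subfamily in $M$ covering $F\cap M$, and hence covering $F$. So $F$ is compact.
It has no isolated points, so $M$ contains a continuous surjection $f\colon F\to[0,1]$.
Then $[0,1]\cap M=f[F\cap M]$ is compact and dense in $[0,1]$, a contradiction.
\end{proof}

If $[0,1]\subs M$ and $X_M$ is separable metrizable, then $X=X_M$ (Lemma~\ref{lem:small} below).
So, by the Alexandrov--Urysohn theorem, the irrationals are the only nonempty perfect Polish space that could be a proper reflection of a Tychonoff space.
Our main result shows that the two restrictions in Proposition~\ref{prop:reals} are the only ones for nowhere countable spaces, even without completeness.

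\begin{theorem}\label{thm:main}
Assume {\rm CH} and let $\kappa$ be an $\omega_1$-Erd\H os cardinal.
In a forcing extension that preserves $\kappa$ and adds no subsets of $\omega_1$, there is a zero-dimensional Hausdorff space $X$ of cardinality $\kappa$, all of whose countable subsets are closed, with the following property.

Let $Z$ be a nonempty zero-dimensional separable metrizable space that is nowhere locally compact and nowhere countable.
Then for every regular $\theta>2^\kappa$ and every $a\in H(\theta)$ there is $N\prec H(\theta)$ such that $X,a\in N$ and $X_N$ is homeomorphic to $Z$.
\end{theorem}

Thus the same space $X$ reflects to the irrationals, to $\mathbb Q\times2^\omega$, to $\mathbb Q^\omega$, and to every Bernstein subset of the line.

\begin{corollary}\label{cor:char}
In the model of Theorem~{\rm\ref{thm:main}}, a nonempty nowhere countable separable metrizable space is homeomorphic to a proper reflection of a Tychonoff space if and only if it is zero-dimensional and nowhere locally compact.
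\end{corollary}

The points of $X$ are generic branches through a family of perfect trees of inaccessible height, and these trees determine the topology.
A suitable submodel $M$ sees only countably many of the trees, and their branches form a copy $Y$ of the irrationals.
The main point is that \emph{every} element of $Y$ not used so far can serve as the next generic branch over $M$. This lets us exhaust $Y$, or a prescribed subset of it, in $\omega_1$ steps.

The idea of building perfect trees whose branches are automatically mutually generic is due to Jensen~\cite{Je}, and Friedman and Gitman~\cite{FG} developed a version at an inaccessible cardinal.
Our fusion argument for products follows Kanamori~\cite{Ka1}.
The combination of indiscernibles with a master condition goes back to Silver's consistency proof for Chang's conjecture.
We prove all the facts about the forcing that we use.

Section~\ref{sec:trees} introduces the forcing, and Section~\ref{sec:space} contains the proof of Theorem~\ref{thm:main}.
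In Section~\ref{sec:strength} we deduce Theorem~\ref{thm:equi} and Corollary~\ref{cor:char}.

\section{Perfect trees at an inaccessible cardinal}\label{sec:trees}

In this section $\lambda$ is a fixed inaccessible cardinal, and \emph{small} means of cardinality less than $\lambda$.

\subsection{Trees and forests}

By a \emph{tree} we mean a nonempty set $T\subs2^{<\lambda}$, closed under initial segments, such that:
\begin{enumerate}
\item[(T1)] every node of $T$ has an immediate successor in $T$;
\item[(T2)] if $s\in2^{<\lambda}$ has limit length and all its proper initial segments are in $T$, then $s\in T$;
\item[(T3)] there is a club $C\subs\lambda$ such that every node of $T$ whose length is in $C$ has two immediate successors in $T$.
\end{enumerate}
We write $\Lev_\gamma(T)=T\cap2^\gamma$. All levels are small, and every node extends to every higher level.
For $s\in T$, the \emph{cone} $T_s$ is the tree of all nodes of $T$ comparable with $s$.

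\begin{lemma}\label{lem:trees}
{\rm(a)} The intersection of a decreasing sequence of fewer than $\lambda$ trees is a tree.

{\rm(b)} Let $T$ be a tree, let $\gamma<\lambda$, and for each $s\in\Lev_\gamma(T)$ let $R^s\subs T_s$ be a tree.
Then $R=\bigcup_sR^s$ is a tree, $\Lev_\gamma(R)=\Lev_\gamma(T)$, and $R_s=R^s$ for each $s$.
\end{lemma}

\begin{proof}
In both cases (T3) is obtained by intersecting fewer than $\lambda$ clubs.
In (a), condition (T2) is clear. The sets of immediate successors of a given node form a decreasing sequence of nonempty finite sets, which gives (T1).
In (b) we have $s\in R^s$, so $R$ agrees with $T$ up to level $\gamma$ and with $R^s$ above $s$.
\end{proof}

Let $S,T$ be trees and let $\cA$ be a family of trees.
\begin{itemize}
\item $S$ and $T$ are \emph{coherent} if, for some $\gamma<\lambda$, we have $S_s=T_s$ for all $s\in\Lev_\gamma(S)\cap\Lev_\gamma(T)$.
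\item $S$ is \emph{covered} by $\cA$ if, for some $\gamma<\lambda$, each cone $S_s$ with $s\in\Lev_\gamma(S)$ is contained in a member of $\cA$.
\item $S\in\gen\cA$ if, for some $\gamma<\lambda$, each $s\in\Lev_\gamma(S)$ lies in some $T\in\cA$ with $S_s=T_s$.
\end{itemize}
In each of these definitions, if $\gamma$ works then so does every larger ordinal below $\lambda$.
Trees whose intersection has bounded height are trivially coherent.

\begin{definition}
A \emph{forest} is a family $\cF$ of at most $\lambda$ pairwise coherent trees such that $\gen\cF=\cF$.
Given forests $\cF$ and $\cG$, we write $\cG\le\cF$ if every member of $\cG$ is covered by $\cF$ and every member of $\cF$ contains a member of $\cG$.
\end{definition}

The following facts are checked by taking the supremum of the witnessing ordinals over a small level, and by using $\lambda^{<\lambda}=\lambda$.
If $\cA$ consists of at most $\lambda$ pairwise coherent trees, then $\gen\cA$ is a forest.
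A forest is closed under cones and under the unions of Lemma~\ref{lem:trees}(b).
If $S$ is covered by $\cA$ and all members of $\cA$ are covered by $\cA'$, then $S$ and all trees contained in $S$ are covered by $\cA'$.
In particular $\le$ is a preorder.
We put $\cE=\gen{\{2^{<\lambda}\}}$.

\begin{lemma}\label{lem:local}
Suppose that a tree $R$ is covered by a forest $\cF$, and let $T\in\cF$.
Then for all sufficiently large $\gamma<\lambda$ we have $R_u\subs T$ whenever $u\in\Lev_\gamma(R)\cap\Lev_\gamma(T)$.
\end{lemma}

\begin{proof}
Choose $\gamma_0$ and trees $T^s\in\cF$ with $R_s\subs T^s$ for $s\in\Lev_{\gamma_0}(R)$.
Let $\gamma\ge\gamma_0$ witness the coherence of $T$ with every $T^s$.
If $u$ is as above and $s=u\rest\gamma_0$, then $R_u\subs(T^s)_u=T_u$.
\end{proof}

Let $\cH$ be a nonempty small family of forests.
Let $\cR$ consist of all trees that are covered by every member of $\cH$ and are intersections of fewer than $\lambda$ members of $\bigcup\cH$. We define $\lim\cH=\gen\cR$.

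\begin{lemma}\label{lem:lim}
The family $\lim\cH$ is a forest, and each of its members is covered by every $\cF\in\cH$.
\end{lemma}

\begin{proof}
We have $|\cR|\le\lambda$, so only coherence needs checking. Fix $R,R'\in\cR$.
Apply Lemma~\ref{lem:local} to $R$ and to each of the trees whose intersection is $R'$.
For large $\gamma$ we get $R_u\subs R'$ for all $u\in\Lev_\gamma(R)\cap\Lev_\gamma(R')$.
By symmetry, $R_u=R'_u$ for all such $u$ once $\gamma$ is large enough.
\end{proof}

\subsection{The forcing}

\begin{definition}
Let $A$ be a set. A condition $p\in\PP_A$ consists of a forest $\cF^p\le\cE$, a set $\dom p\subs A$ of cardinality at most $\lambda$, and trees $p(i)\in\cF^p$ for $i\in\dom p$.
We put $q\le p$ if $\cF^q\le\cF^p$, $\dom q\supseteq\dom p$, and $q(i)\subs p(i)$ for all $i\in\dom p$.
\end{definition}

We identify $\PP_\emptyset$ with the set of forests below $\cE$.
If $A\subs B$ then $\PP_A\subs\PP_B$. For $p\in\PP_B$, the condition $p\rest A$ has the same forest as $p$ and keeps the trees $p(i)$ with $i\in A$.

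\begin{lemma}\label{lem:basic}
{\rm(a)} If $A\subs B$, $p\in\PP_B$, $q\in\PP_A$ and $q\le p\rest A$, then there is $r\le p$ in $\PP_B$ with $r\rest A=q$.

{\rm(b)} Every antichain of $\PP_A$ has cardinality at most $2^\lambda$.
\end{lemma}

\begin{proof}
For (a), let $r(i)$ be a member of $\cF^q$ contained in $p(i)$, for each $i\in\dom p\setminus A$.
For (b), note that there are at most $2^\lambda$ forests.
By the $\Delta$-system lemma, among any $(2^\lambda)^+$ conditions there are two that have the same forest and agree on the intersection of their domains. These two are compatible.
\end{proof}

Let $\langle p_\eta\colon\eta<\gamma\rangle$ be a decreasing sequence of conditions, where $\gamma<\lambda$ is a limit ordinal.
Its \emph{limit} $p$ is defined by
$$\cF^p=\lim\{\cF^{p_\eta}\colon\eta<\gamma\},\qquad \dom p=\bigcup_{\eta<\gamma}\dom p_\eta,\qquad p(i)=\bigcap_{i\in\dom p_\eta}p_\eta(i).$$
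A decreasing sequence is \emph{continuous} if each term with a limit index is the limit of the preceding terms.

\begin{lemma}\label{lem:closed}
The limit of a continuous decreasing sequence of limit length $\gamma<\lambda$ is a condition extending all its terms.
Consequently, $\PP_A$ adds no sequences of ordinals of length less than $\lambda$.
\end{lemma}

\begin{proof}
Each $p(i)$ is a tree by Lemma~\ref{lem:trees}(a), and it is covered by every $\cF^{p_\eta}$. So $p(i)\in\cF^p$.
In view of Lemma~\ref{lem:lim}, it remains to find a member of $\cF^p$ inside a given $T\in\cF^{p_\eta}$.
Choose decreasing trees $T_\zeta\in\cF^{p_\zeta}$ for $\eta\le\zeta<\gamma$, starting with $T$.
Successor steps are possible by the definition of the order. At a limit step take the intersection, which belongs to $\cF^{p_\zeta}$ by continuity.
The intersection of all the $T_\zeta$ belongs to $\cF^p$.

For the last assertion, a continuous sequence can be built to meet any small family of dense open sets.
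\end{proof}

\subsection{Sealing a dense set}

Fix a set of ordinals $A$, an ordinal $j\notin A$, and a dense open set $D\subs\PP_{A\cup\{j\}}$.
Put $B=A\cup(\lambda\times\lambda)$. The indices from $\lambda\times\lambda$ are auxiliary and serve only to build a new forest.

If $p\in\PP_A$ and $\sigma$ picks a node $\sigma(i)\in p(i)$ for some indices $i\in\dom p$, then $p[\sigma]$ denotes the condition obtained by replacing these $p(i)$ with the cones $p(i)_{\sigma(i)}$.
For $S\in\cF^p$, we write $p\add jS$ for the condition obtained by adding the value $S$ at $j$.

Let $q\in\PP_B$, let $a\subs\dom q$ be small, and let $\gamma<\lambda$.
An \emph{$(a,\gamma)$-task} for $q$ is a triple $(\sigma,k,s)$ such that
$$\sigma\in\prod_{i\in a\cap A}\Lev_\gamma(q(i)),\qquad k\in a,\qquad s\in\Lev_\gamma(q(k)),$$
and $s\ne\sigma(k)$ in case $k\in A$. We say that $q$ \emph{fulfils} this task if
$$(q\rest A)[\sigma]\add j{q(k)_s}\in D.$$
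Write $r\le_{a,\gamma}q$ if $r\le q$ and $\Lev_\gamma(r(i))=\Lev_\gamma(q(i))$ for all $i\in a$.
In this case $r$ and $q$ have the same $(a,\gamma)$-tasks. Since $D$ is open, $r$ fulfils each of them that $q$ fulfils.

\begin{definition}
A condition $q\in\PP_B$ \emph{seals} $D$ if $\cF^q=\gen{\{q(k)\colon k\in\dom q\}}$ and $\dom q$ is the union of a non-decreasing sequence $\langle a_\gamma\colon\gamma<\lambda\rangle$ of small sets such that, for every $\gamma<\lambda$, $q$ fulfils all its $(a_\gamma,\gamma+1)$-tasks.
\end{definition}

\begin{proposition}\label{prop:seal}
For every $p\in\PP_A$ there is $q\le p$ in $\PP_B$ that seals $D$.
\end{proposition}

We first describe one step of the fusion.

\begin{claim}\label{claim:step}
Let $r\in\PP_B$, let $a\subs\dom r$ be small, and let $\gamma<\lambda$.
There is $r'\le_{a,\gamma}r$ with $\dom r'\setminus\dom r\subs A$ such that $r'$ fulfils all $(a,\gamma)$-tasks and $r'(i)\cap r'(k)$ has bounded height for all distinct $i,k\in a$.
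\end{claim}

\begin{proof}
There are fewer than $\lambda$ tasks and pairs $i,k$. Each requirement, once met, persists under $\le_{a,\gamma}$, and this relation is preserved by limits.
By Lemma~\ref{lem:closed} it suffices to meet one requirement.

Consider a pair $i\ne k$. For each $s\in\Lev_\gamma(r(i))\cap\Lev_\gamma(r(k))$, use (T3) to choose incomparable extensions $t\in r(i)$ and $t'\in r(k)$ of $s$.
Replace $r(i)_s$ by $r(i)_t$ and $r(k)_s$ by $r(k)_{t'}$.
The two resulting trees belong to $\cF^r$, have the same level $\gamma$ as before, and their intersection has bounded height.

Consider a task $(\sigma,k,s)$. Choose $d\in D$ below $(r\rest A)[\sigma]\add j{r(k)_s}$.
We define $r'$ with forest $\cF^d$ and domain $\dom r\cup(\dom d\cap A)$.
For $i\in(\dom d\cap A)\setminus a$ put $r'(i)=d(i)$.
For $i\in\dom r\setminus(A\cup a)$ let $r'(i)$ be a member of $\cF^d$ contained in $r(i)$.
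For $i\in a$ let $r'(i)$ be the union of the following trees $R^{i,u}$, where $u\in\Lev_\gamma(r(i))$:
$$R^{i,u}=\begin{cases}
d(i)&\text{if $i\in A$ and $u=\sigma(i)$,}\\
d(j)&\text{if $i=k$ and $u=s$,}\\
\text{a member of $\cF^d$ contained in $r(i)_u$}&\text{otherwise.}
\end{cases}$$
The first two cases do not overlap, by the definition of a task.
By Lemma~\ref{lem:trees}(b), $r'$ is a condition, $r'\le_{a,\gamma}r$, and $(r'\rest A)[\sigma]\add j{r'(k)_s}=d$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:seal}}]
We build a continuous decreasing sequence $\langle p_\gamma\colon\gamma<\lambda\rangle$ in $\PP_B$, with $p_0=p$.
Given $p_\gamma$, extend it to $r_\gamma$ by adding the indices $(\gamma,\eta)$, $\eta<\lambda$, with values that enumerate $\cF^{p_\gamma}$.
Enumerate $\dom r_\gamma$ as $\{e_\gamma(\eta)\colon\eta<\lambda\}$ and put
$$a_\gamma=\{e_\xi(\eta)\colon\xi,\eta\le\gamma\}.$$
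Let $p_{\gamma+1}\le_{a_\gamma,\gamma+1}r_\gamma$ be given by Claim~\ref{claim:step}.

Put $\dom q=\bigcup_\gamma a_\gamma=\bigcup_\gamma\dom p_\gamma$, and let $q(i)$ be the intersection of all the trees $p_\gamma(i)$ that are defined. By construction,
\begin{equation}\label{eq:frozen}
\Lev_{\gamma+1}(q(i))=\Lev_{\gamma+1}(r_\gamma(i))\qquad\text{whenever }i\in a_\gamma.
\end{equation}
So $q(i)$ satisfies (T1), and it clearly satisfies (T2).
To verify (T3), fix $\xi$ with $i\in a_\xi$, and for $\eta>\xi$ let $C_\eta$ be a club witnessing (T3) for $p_\eta(i)$.
The limit ordinals $\gamma>\xi$ that belong to every $C_\eta$ with $\xi<\eta<\gamma$ form a club.
For such $\gamma$, each node of length $\gamma$ in
$$r_\gamma(i)=p_\gamma(i)=\bigcap_{\xi<\eta<\gamma}p_\eta(i)$$
has two immediate successors in this tree. By~\eqref{eq:frozen} the same holds in $q(i)$. Thus $q(i)$ is a tree.

For $i\ne k$, the set $q(i)\cap q(k)$ has bounded height. Hence $\cF^q:=\gen{\{q(i)\colon i\in\dom q\}}$ is a forest.
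Fix $\gamma<\lambda$. Each $q(i)$ is contained in some $p_{\gamma'}(i)$ with $\gamma'\ge\gamma$, so it is covered by $\cF^{p_\gamma}$.
Each member of $\cF^{p_\gamma}$ contains a tree $q((\gamma,\eta))$. Therefore $\cF^q\le\cF^{p_\gamma}$, and $q$ is a condition below every $p_\gamma$.
Finally, \eqref{eq:frozen} gives $q\le_{a_\gamma,\gamma+1}p_{\gamma+1}$, so $q$ fulfils all its $(a_\gamma,\gamma+1)$-tasks.
\end{proof}

\section{A space with many reflections}\label{sec:space}

We use Baumgartner's definition~\cite{B}; see also~\cite{M}.
A regular uncountable cardinal $\kappa$ is \emph{$\omega_1$-Erd\H os} if for every structure $\mathfrak A$ on $\kappa$ in a countable language and every club $C\subs\kappa$ there is $I\subs C$ of order type $\omega_1$ such that, for each $i\in I$, the set $I\setminus i$ is indiscernible in $\mathfrak A$ over the ordinals below $i$.
The least cardinal satisfying $\kappa\to(\omega_1)^{<\omega}_2$ has this property.
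Every such cardinal is inaccessible and is a limit of inaccessibles.

Throughout this section we assume CH and fix an $\omega_1$-Erd\H os cardinal $\kappa$, an inaccessible $\lambda<\kappa$, and a regular $\theta>2^\kappa$.
The model of Theorem~\ref{thm:main} will be the extension by $\PP_\kappa$.

\subsection{Submodels generated by indiscernibles}

\begin{lemma}\label{lem:model}
Given $p^*\in\PP_\kappa$ and $b\in H(\theta)$, there are $M\prec H(\theta)$ of cardinality $\omega_1$ containing $\kappa,\lambda,p^*,b$, and an increasing sequence $\langle\beta_\xi\colon\xi\le\omega_1\rangle$ of regular cardinals in $M$, such that:
\begin{enumerate}
\item[\rm(1)] $\beta_{\omega_1}=\kappa$, $\beta_0>2^\lambda$ and $p^*\in\PP_{\beta_0}$;
\item[\rm(2)] $M\cap\beta_\xi$ is countable for every $\xi<\omega_1$;
\item[\rm(3)] $M\cap\beta_\xi=\bigcup_{\eta<\xi}(M\cap\beta_\eta)$ for every limit ordinal $\xi\le\omega_1$.
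\end{enumerate}
\end{lemma}

\begin{proof}
Expand $H(\theta)$ by a well-ordering and by constants for $\kappa,\lambda,p^*,b$.
Let $\mathfrak A$ be the structure on $\kappa$ given by the ordering and the restrictions of all Skolem terms, with values outside $\kappa$ replaced by $0$.
Let $C$ be the club of cardinals $\beta<\kappa$ such that $\Hull(\beta)\cap\kappa=\beta$.
Take indiscernibles $I=\{\beta_\xi\colon\xi<\omega_1\}\subs C$ as in the definition, enumerated increasingly, and put $M=\Hull(I)$ and $\beta_{\omega_1}=\kappa$.
The choice of $C$ gives (1), and also (3) for $\xi=\omega_1$.

Fix $\xi<\omega_1$ and $\gamma\in M\cap\beta_\xi$.
Write $\gamma=t(\bar u,\bar v)$, where $\bar u$ comes from $I\cap\beta_\xi$ and $\bar v$ is an increasing $n$-tuple from $I\setminus\beta_\xi$.
Indiscernibility over $\bar u$ and $\gamma$ gives $\gamma=t(\bar u,\beta_\xi,\dots,\beta_{\xi+n-1})$. This proves (2).
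If $\xi$ is a limit ordinal, choose $\eta<\xi$ with $\bar u$ below $\beta_\eta$.
By indiscernibility $\gamma':=t(\bar u,\beta_\eta,\dots,\beta_{\eta+n-1})<\beta_\eta$, and indiscernibility over $\bar u$ and $\gamma'$ gives $\gamma=\gamma'$. This proves (3).

It remains to see that each $i\in I$ is regular. Suppose that $i$ has cofinality $\nu<i$, and take $i'>i$ in $I$.
Then $i'$ also has cofinality $\nu$. Let $e\colon\nu\to i$ and $e'\colon\nu\to i'$ be the least cofinal maps in the fixed well-ordering.
For each $\alpha<\nu$, indiscernibility over $\alpha$ and $e(\alpha)$ gives $e'(\alpha)=e(\alpha)<i$, which is absurd.
\end{proof}

Fix such $p^*$, $M$ and $\langle\beta_\xi\rangle$. By (2) and (3), if $x\in M$ and $|x|<\kappa$ then $x\cap M$ is countable.
In particular, for $\beta\in M\cap\kappa$ the model $M$ contains only countably many elements and subsets of $\PP_\beta$.

Let $A\in M$ be a subset of $\kappa$. We say that $g$ is \emph{generic on $A$} if $g$ is a filter on $\PP_A\cap M$ that meets every dense subset of $\PP_A$ belonging to $M$.
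As usual, $g$ then meets every set in $M$ that is predense below some member of $g$.

\begin{lemma}\label{lem:proj}
Let $A\subs A'$ be subsets of $\kappa$ belonging to $M$, and let $g$ be generic on $A$.
\begin{enumerate}
\item[\rm(a)] If $p\in\PP_{A'}\cap M$, $p\rest A\in g$, and $D\in M$ is dense in $\PP_{A'}$, then there is $p'\le p$ in $D\cap M$ with $p'\rest A\in g$.
\item[\rm(b)] If $g'\supseteq g$ is generic on $A'$, then $g=\{p\rest A\colon p\in g'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:basic}(a), the set $\{p'\rest A\colon p'\le p,\ p'\in D\}$ is dense below $p\rest A$. So $g$ meets it, and a witness $p'$ can be found in $M$.

(b) Let $p\in g'$. Some $r\in g$ either extends $p\rest A$ or is incompatible with it in $\PP_A$.
The second case is impossible, because $r$ and $p$ have a common extension in $g'$, which we may restrict to $A$. Hence $p\rest A\in g$. The other inclusion is trivial.
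\end{proof}

\subsection{The space of branches}

Fix a filter $h$ that is generic on $\emptyset$ and contains $\cF^{p^*}$. It is a countable family of forests, and $\cE\in h$. Put
$$\delta=\sup(M\cap\lambda),\qquad\cT=\bigcup_{\cF\in h}(\cF\cap M).$$
Then $\delta<\lambda$ has countable cofinality, and $\cT$ is a countable family of trees.
Let $W$ be the set of all $z\in2^\delta$ such that $z\rest\gamma\in M$ for every $\gamma\in M\cap\lambda$. Define
$$Y=\{z\in W\colon\text{for every $\cF\in h$, the node $z$ lies in a member of $\cF\cap M$}\}.$$
We give $Y$ the topology generated by the sets $Y\cap T$, where $T\in\cT$.

We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $z\in W$ lies in a tree $R\in M$ covered by a forest $\cF\in M$, then $z$ lies in a member of $\cF\cap M$.
\end{itemize}
Indeed, a level $\gamma$ witnessing the covering can be found in $M$. Then $R_{z\rest\gamma}\in M$, so by elementarity this cone is contained in a member of $\cF\cap M$.

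\begin{lemma}\label{lem:directed}
Let $\cF,\cF',\cG\in h$ with $\cG\le\cF,\cF'$. Suppose that $z\in Y$ lies in both $T\in\cF\cap M$ and $T'\in\cF'\cap M$.
Then there is $S\in\cG\cap M$ with $z\in S\subs T\cap T'$.
\end{lemma}

\begin{proof}
Choose $R\in\cG\cap M$ containing $z$. By Lemma~\ref{lem:local} and elementarity, $S=R_{z\rest\gamma}$ works for all sufficiently large $\gamma\in M\cap\lambda$.
\end{proof}

\begin{lemma}\label{lem:baire}
The sets $Y\cap T$, $T\in\cT$, are nonempty and clopen, and they form a base of $Y$. The space $Y$ is homeomorphic to $\omega^\omega$.
\end{lemma}

\begin{proof}
These sets form a base by Lemma~\ref{lem:directed}. Fix an increasing sequence $\langle\gamma_n\colon n<\omega\rangle$ cofinal in $M\cap\lambda$.

Let $T\in\cF\cap M$, where $\cF\in h$. Choose $\cF=\cF_0\ge\cF_1\ge\cdots$ in $h$ such that every member of $h$ is above some $\cF_n$.
Choose decreasing trees $T_n\in\cF_n\cap M$, contained in $T$, such that $T_n$ has exactly one node of length $\gamma_n$.
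The union $z$ of these nodes belongs to $W$ and, by (T2), to every $T_n$. By $(*)$ we have $z\in Y\cap T$.

Topologize $W$ by the cones $(2^{<\lambda})_s$ with $s\in M$.
The map $z\mapsto\langle z\rest\gamma_n\colon n<\omega\rangle$ identifies $W$ with a closed subset of the product of the countable discrete spaces $M\cap2^{\gamma_n}$. So $W$ is Polish.
By (T2), each $W\cap T$ with $T\in\cT$ is closed in $W$.
Declaring these countably many closed sets open gives another Polish topology on $W$, by~\cite[13.2 and 13.3]{Ke}. In that topology
$$Y=\bigcap_{\cF\in h}\ \bigcup_{T\in\cF\cap M}(W\cap T)$$
is a $G_\delta$ set. The cones above belong to $\cE\cap M\subs\cT$, so the induced topology on $Y$ is the one we defined.
Thus $Y$ is Polish and the sets $Y\cap T$ are clopen.

Given $T\in\cT$, choose $\gamma\in M\cap\lambda$ such that $\Lev_\gamma(T)$ is infinite.
The sets $Y\cap T_s$, for $s\in\Lev_\gamma(T)\cap M$, partition $Y\cap T$ into infinitely many nonempty open sets. So $Y\cap T$ is not compact.
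Hence compact subsets of $Y$ have empty interior, and the Alexandrov--Urysohn theorem~\cite[7.7]{Ke} applies.
\end{proof}

\subsection{Prescribing the generic branches}

Let $g\supseteq h$ be generic on $A$, and let $i\in A\cap M$. By Lemma~\ref{lem:proj}(b), $\cF^p\in h$ for all $p\in g$.
For each $\gamma\in M\cap\lambda$, genericity gives $p\in g$ such that $p(i)$ is defined and has exactly one node of length $\gamma$. This node belongs to $M$.
Since $g$ is directed, these nodes form a chain, and they lie in $p(i)$ for every $p\in g$ with $i\in\dom p$.
We denote their union by $z^g_i$.

Thus $z^g_i$ is the unique element of $2^\delta$ that lies in $p(i)$ for all $p\in g$ with $i\in\dom p$.
It belongs to $W$, and hence to $Y$ by $(*)$. By uniqueness, it does not change when $g$ is extended to a filter generic on a larger set.

The next lemma is the heart of the construction. It makes no genericity assumption on $z$.

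\begin{lemma}\label{lem:one}
Let $g\supseteq h$ be generic on $A$, let $j\in(M\cap\kappa)\setminus A$, and let $z\in Y$ be different from $z^g_i$ for all $i\in A\cap M$. Then
$$g'=\{p\in\PP_{A\cup\{j\}}\cap M\colon p\rest A\in g,\text{ and }z\in p(j)\text{ if }j\in\dom p\}$$
is generic on $A\cup\{j\}$. Moreover, $g\subs g'$ and $z^{g'}_j=z$.
\end{lemma}

\begin{proof}
Clearly $g'$ contains $g$ and is upward closed.
Given $p,p'\in g'$, choose $r\in g$ below $p\rest A$ and $p'\rest A$.
By Lemma~\ref{lem:directed} there is $S\in\cF^r\cap M$ that contains $z$ and is contained in those of $p(j),p'(j)$ that are defined.
Then $r\add jS\in g'$ extends $p$ and $p'$. So $g'$ is a filter.

Let $D\in M$ be dense open in $\PP_{A\cup\{j\}}$.
By Proposition~\ref{prop:seal}, the conditions $q\rest A$, where $q$ seals $D$, are dense in $\PP_A$.
So there is $q\in M$ that seals $D$ and satisfies $q\rest A\in g$. Take a witnessing sequence $\langle a_\gamma\colon\gamma<\lambda\rangle$ in $M$.

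Since $\cF^q\in h$, the node $z$ lies in a member of $\cF^q\cap M$. This tree is covered by $\{q(k)\colon k\in\dom q\}$.
As in $(*)$, we obtain $k\in\dom q\cap M$ with $z\in q(k)$.
Choose $\gamma\in M\cap\lambda$ so large that $k\in a_\gamma$ and, in case $k\in A$, also $z\rest\gamma\ne z^g_k\rest\gamma$.
Put $s=z\rest(\gamma+1)$, so that $s\in M$.

The set
$$\Bigl\{(q\rest A)[\sigma]\colon\sigma\in\prod_{i\in a_\gamma\cap A}\Lev_{\gamma+1}(q(i))\Bigr\}$$
belongs to $M$. It is predense below $q\rest A$: given $r\le q\rest A$, choose each $\sigma(i)$ in $r(i)$, and then $r[\sigma]$ extends both $r$ and $(q\rest A)[\sigma]$.
Hence $(q\rest A)[\sigma]\in g$ for some $\sigma\in M$.
If $k\in A$, then $\sigma(k)=z^g_k\rest(\gamma+1)\ne s$. So $(\sigma,k,s)$ is an $(a_\gamma,\gamma+1)$-task for $q$, and therefore
$$(q\rest A)[\sigma]\add j{q(k)_s}\in D.$$
This condition belongs to $g'$. Thus $g'$ is generic, and $z^{g'}_j=z$ by uniqueness.
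\end{proof}

Now fix a set $Z\subs Y$ that meets every nonempty open subset of $Y$ in an uncountable set.
Call a filter $g$ generic on $A$ \emph{good} if $h\subs g$ and the points $z^g_i$, $i\in A\cap M$, are pairwise distinct elements of $Z$.

\begin{lemma}\label{lem:block}
Let $\beta<\beta'$ belong to $M\cap\kappa$, with $\beta'$ a limit ordinal.
Let $g$ be good on $\beta$, and let $p\in\PP_{\beta'}\cap M$ satisfy $p\rest\beta\in g$.
Then there is a good filter $g'\supseteq g$ on $\beta'$ containing $p$.
If $\dom p=\emptyset$, we can also arrange that a given point of $Z$ is of the form $z^{g'}_i$.
\end{lemma}

\begin{proof}
Enumerate $(M\cap\beta')\setminus\beta$ without repetitions as $\{j_n\colon n<\omega\}$, and put $A_n=\beta\cup\{j_m\colon m<n\}$.
Enumerate the dense subsets of $\PP_{\beta'}$ that belong to $M$ as $\{D_n\colon n<\omega\}$.
We construct increasing good filters $g_n$ on $A_n$ and decreasing conditions $p_n\in\PP_{\beta'}\cap M$ with $p_n\rest A_n\in g_n$. We start with $g_0=g$ and $p_0=p$.

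Given $g_n$ and $p_n$, choose $z\in Z$ different from the countably many points $z^{g_n}_i$, and such that $z\in p_n(j_n)$ if $j_n\in\dom p_n$.
This is possible by Lemma~\ref{lem:baire}, because in that case $p_n(j_n)\in\cT$.
If $n=0$ and $\dom p=\emptyset$, let $z$ be the given point, unless that point is already of the form $z^g_i$.
Lemma~\ref{lem:one} gives a good filter $g_{n+1}$ on $A_{n+1}$ containing $p_n\rest A_{n+1}$.
Lemma~\ref{lem:proj}(a) then gives $p_{n+1}\le p_n$ in $D_n\cap M$ with $p_{n+1}\rest A_{n+1}\in g_{n+1}$.

Let $g'$ be the filter on $\PP_{\beta'}\cap M$ generated by the conditions $p_n$. It is generic on $\beta'$.
It remains to check that $g_n\subs g'$ for each $n$. Fix $r\in g_n$.
For all large $m$, the condition $p_m$ either extends $r$ or is incompatible with it.
For $m\ge n$ we have $p_m\rest A_n\in g_n$ by Lemma~\ref{lem:proj}(b), so $p_m$ is compatible with $r$ by Lemma~\ref{lem:basic}(a).
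Hence $p_m\le r$ for large $m$, and $r\in g'$.
\end{proof}

\begin{proposition}\label{prop:master}
There is a filter $g\supseteq h$, generic on $\kappa$ and containing $p^*$, such that $i\mapsto z^g_i$ is a bijection from $M\cap\kappa$ onto $Z$.
Moreover, $g$ has a lower bound in $\PP_\kappa$.
\end{proposition}

\begin{proof}
By CH we can write $Z=\{w_\xi\colon\xi<\omega_1\}$. We construct increasing good filters $g_\xi$ on $\beta_\xi$ for $\xi\le\omega_1$.
Lemma~\ref{lem:block}, applied to $h$ with $\beta=0$, gives $g_0$ containing $p^*$.
Given $g_\xi$, the same lemma with $p=\cE$ gives $g_{\xi+1}$ having $w_\xi$ among its points.

For a limit ordinal $\xi\le\omega_1$ put $g_\xi=\bigcup_{\eta<\xi}g_\eta$. This is a filter on $\PP_{\beta_\xi}\cap M$.
Let $D\in M$ be dense in $\PP_{\beta_\xi}$, and choose a maximal antichain $E\subs D$ in $M$.
By Lemma~\ref{lem:basic}(b) we have $|E|\le2^\lambda$.
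As $\beta_\xi>2^\lambda$ is regular, the domains of the members of $E$ have a common bound in $M\cap\beta_\xi$.
By Lemma~\ref{lem:model}(3), $E\subs\PP_{\beta_\eta}$ for some $\eta<\xi$.
The set $E$ is predense in $\PP_{\beta_\eta}$, since a common extension of two conditions can be restricted to $\beta_\eta$. So $g_\eta$ meets $E$.
Thus $g_\xi$ is generic, and it is good by Lemma~\ref{lem:model}(3).
The filter $g=g_{\omega_1}$ has the required points.

We define a lower bound $q$ by
$$\cF^q=\lim h,\qquad\dom q=\bigcup_{p\in g}\dom p,\qquad q(i)=\bigcap\{p(i)\colon p\in g,\ i\in\dom p\}.$$
The domain has cardinality at most $\omega_1\cdot\lambda=\lambda$.

Given $\cF\in h$ and $T\in\cF$, choose $\cF=\cF_0\ge\cF_1\ge\cdots$ in $h$ such that every member of $h$ is above some $\cF_n$.
Choose decreasing trees $T_n\in\cF_n$ with $T_0=T$. Their intersection belongs to $\lim h$.
Together with Lemma~\ref{lem:lim}, this shows that $\cF^q\le\cF$.

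Finally, fix $i\in\dom q$, which need not belong to $M$. There is $\xi<\omega_1$ such that $i$ is in the domain of a member of $g_\xi$.
The filter $g_\xi$ is countable, so it is generated by a decreasing sequence $\langle p_n\colon n<\omega\rangle$ with $i\in\dom p_0$.
By Lemma~\ref{lem:proj}(b), $g_\xi=\{p\rest\beta_\xi\colon p\in g\}$, so $q(i)=\bigcap_np_n(i)$.
This is a tree and an intersection of countably many members of $\bigcup h$. It is covered by every member of $h$, because $h\subs g_\xi$.
Hence $q(i)\in\lim h$, and $q$ is a condition below all members of $g$.
\end{proof}

\subsection{The space $X$}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Let $G$ be $\PP_\kappa$-generic over $V$.
By Lemmas~\ref{lem:basic}(b) and~\ref{lem:closed}, $\kappa$ remains a cardinal and no sequences of ordinals of length less than $\lambda$ are added.
In particular, CH holds in $V[G]$, $\lambda$ remains regular, and every subset of $\omega^\omega$ in $V[G]$ belongs to $V$.

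For $i<\kappa$, let $x_i\in2^\lambda$ be the unique function whose proper initial segments lie in $p(i)$ for all $p\in G$ with $i\in\dom p$.
By an easy density argument, these functions exist and are pairwise distinct.
Put $X=\{x_i\colon i<\kappa\}$ and $\cT_G=\bigcup_{p\in G}\cF^p$. Give $X$ the topology generated by the sets
$$[T]=\{x\in X\colon x\rest\gamma\in T\text{ for all }\gamma<\lambda\},\qquad T\in\cT_G.$$
The family $\cT_G$ contains all cones of $2^{<\lambda}$. So $X$ is Hausdorff and each $[T]$ is closed, whence $X$ is zero-dimensional.
As $\lambda$ has uncountable cofinality, the cones also show that all countable subsets of $X$ are closed.

Let $Z_0\in V[G]$ be a space as in the statement. Embed it into $2^\omega$ and let $K$ be its closure.
Then $K$ is a Cantor set, and $K\setminus Z_0$ is dense in $K$ because $Z_0$ is nowhere locally compact.
Remove from $K$ a countable dense subset of $K\setminus Z_0$. What remains is a copy of $\omega^\omega$, by~\cite[7.7]{Ke}.
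So we may assume that $Z_0\subs\omega^\omega$ meets every nonempty open set in an uncountable set. In particular $Z_0\in V$.

Let $\theta$ and $a$ be as in the statement, and let $\dot a\in H(\theta)^V$ be a name for $a$.
It suffices to show that the conditions forcing the existence of a suitable $N$ are dense.

Work in $V$ and fix $p^*\in\PP_\kappa$. Take $M$ from Lemma~\ref{lem:model} with $b=\dot a$, and define $h$, $\cT$ and $Y$ as above.
By Lemma~\ref{lem:baire}, some homeomorphism from $\omega^\omega$ onto $Y$ carries $Z_0$ to a set $Z$ to which Proposition~\ref{prop:master} applies.
Let $g$ be the resulting filter, and let $q\le p^*$ be a lower bound of $g$.

Suppose that $q\in G$, and put $N=M[G]=\{\dot y^G\colon\dot y\in M\text{ is a $\PP_\kappa$-name}\}$.
By the standard lifting theorem~\cite[III.2.11]{S}, $N\prec H(\theta)^{V[G]}$.
Since $g\subs G$ and $g$ meets every dense set that belongs to $M$, we have $G\cap M=g$, and every element of $N\cap H(\theta)^V$ belongs to $M$.
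The model $N$ contains $a$ and $G$. Hence it contains the sequence $\langle x_i\colon i<\kappa\rangle$, the family $\cT_G$, and the space $X$. By elementarity,
$$X\cap N=\{x_i\colon i\in M\cap\kappa\},\qquad\cT_G\cap N=\cT,$$
and the topology of $X_N$ is generated by the sets $[T]\cap N$ with $T\in\cT$.

Fix $i\in M\cap\kappa$. As $g\subs G$, we have $x_i\rest\delta=z^g_i$.
If $T\in\cT$ and $x_i\notin[T]$, then the least $\gamma$ with $x_i\rest\gamma\notin T$ belongs to $N\cap\lambda=M\cap\lambda$. Therefore
$$x_i\in[T]\iff z^g_i\in T\qquad\text{for all }T\in\cT.$$
So $x_i\mapsto z^g_i$ is a homeomorphism from $X_N$ onto $Z$, and $X_N$ is homeomorphic to $Z_0$.
\end{proof}

\section{Consistency strength}\label{sec:strength}

The lower bound in Theorem~\ref{thm:equi} combines arguments of Tall~\cite{T1} and Welch~\cite{W} with a theorem from core model theory. We include it for completeness and claim no novelty for it.

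\begin{lemma}\label{lem:small}
Suppose that $X_M$ is separable metrizable and $\omega_1\subs M$. Then $X$ has at most $\cont$ points and at most $\cont$ open sets.
Consequently, if $X_M$ is separable metrizable and $\cont\subs M$, then $X=X_M$.
\end{lemma}

\begin{proof}
By elementarity $X$ is Hausdorff.
If $X$ had a right-separated or left-separated sequence of length $\omega_1$, then $M$ would contain such a sequence together with the separating open sets.
All its terms would lie in $M$, so it would be separated in $X_M$ as well, which is impossible.
Thus $X$ is hereditarily Lindel\"of and hereditarily separable.
The first property gives $|X|\le\cont$ by de Groot's inequality~\cite{Ju}. By the second, every closed set is the closure of a countable set, so there are at most $\cont$ closed sets.
If $\cont\subs M$, then $M$ contains all points and all open sets of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:char}}]
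The reflections given by Theorem~\ref{thm:main} are proper, since $|X|=\kappa>\cont$.
Conversely, suppose that $X$ is Tychonoff and $X_M$ is a proper reflection that is separable metrizable and nowhere countable.
By Lemma~\ref{lem:small} we have $\cont\not\subs M$, hence $[0,1]\not\subs M$. Now apply Proposition~\ref{prop:reals}.
\end{proof}

Recall that a cardinal $\nu$ is \emph{J\'onsson} if every structure on $\nu$ in a countable language has a proper elementary substructure of cardinality $\nu$.
A cardinal $\nu>\omega_1$ is \emph{$\omega_1$-J\'onsson} if every such structure has an elementary substructure of order type $\omega_1$.
Mitchell~\cite{M} proved that if there is no inner model with a Woodin cardinal and the core model $K$ exists, then every J\'onsson cardinal is Ramsey in $K$, and every $\omega_1$-J\'onsson cardinal is $\omega_1^V$-Erd\H os in $K$.
If there is no inner model with a measurable cardinal, these hypotheses hold. Also, measurable and Ramsey cardinals are $\omega_1$-Erd\H os.
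So either kind of J\'onsson cardinal yields an inner model with an $\omega_1$-Erd\H os cardinal.

\begin{proposition}\label{prop:lower}
If some proper reflection $X_M$ is separable metrizable and has cardinality $\cont$, then there is an inner model with an $\omega_1$-Erd\H os cardinal.
\end{proposition}

\begin{proof}
Suppose first that $\omega_1\subs M$. By Lemma~\ref{lem:small}, $|X|=\cont$ and $\cont\not\subs M$.
Since $M$ contains a bijection from $X$ onto $\cont$, the set $M\cap\cont$ has cardinality $\cont$.
If $\cont$ were not J\'onsson, then $M$ would contain a structure witnessing this. But $M\cap\cont$ is a proper elementary substructure of every structure on $\cont$ in a countable language that belongs to $M$.
So $\cont$ is J\'onsson.

Now suppose that $\omega_1\not\subs M$, so that $M\cap\omega_1$ is countable.
Let $\nu$ be the least ordinal in $M$ such that $M\cap\nu$ is uncountable. It exists because $M\cap|X|$ is uncountable.
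Then $\nu>\omega_1$ is a cardinal and $M\cap\nu$ has order type $\omega_1$.
The same elementarity argument shows that $\nu$ is $\omega_1$-J\'onsson.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:equi}}]
Assume (i) and force CH by collapsing $\cont$ to $\omega_1$ with countable conditions.
By the L\'evy--Solovay argument (see~\cite{Ka2}), small forcing preserves $\omega_1$-Erd\H os cardinals.
Now Theorem~\ref{thm:main} gives a model of (iii). Indeed, its space $X$ is not discrete, since it reflects to the irrationals, and all its countable subsets are closed. So $X$ is not metrizable.
Statement (iii) trivially implies (ii).
By Proposition~\ref{prop:lower}, statement (ii) implies that (i) holds in an inner model.
\end{proof}

\section{Final remarks and open questions}

In our examples the submodel contains only countably many reals, although its reflection of $X$ is a whole Polish space.
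This should be compared with the theorem of Veli\v ckovi\'c and Woodin~\cite{VW} that an inner model containing a superperfect set of reals contains all reals.
In our construction the points of $X_N$ are traces of branches of length $\lambda$, and the countable cofinality of $\sup(N\cap\lambda)$ is invisible to $N$.

We used CH to exhaust $Z$ while keeping every intermediate filter countable.

\begin{question}
Is a negative answer to Question~\ref{q:tall} consistent with the failure of CH?
\end{question}

Complete regularity enters Corollary~\ref{cor:char} only through the proof of zero-dimensionality in Proposition~\ref{prop:reals}. We do not know whether it can be dropped.

\begin{question}
Is it consistent that some regular space, necessarily not Tychonoff, has a proper reflection homeomorphic to $\RR^\omega$?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} J.~E. Baumgartner, \emph{Ineffability properties of cardinals II}, in: Logic, Foundations of Mathematics and Computability Theory, Reidel, Dordrecht, 1977, 87--106.

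\bibitem{FG} S.-D. Friedman, V. Gitman, preprint on Jensen forcing at an inaccessible cardinal and models of Kelley--Morse set theory.

\bibitem{Je} R. Jensen, \emph{Definable sets of minimal degree}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, Amsterdam, 1970, 122--128.

\bibitem{Ju} I. Juh\'asz, \emph{Cardinal Functions in Topology: Ten Years Later}, Mathematical Centre Tracts 123, Amsterdam, 1980.

\bibitem{JT} L.~R. Junqueira, F.~D. Tall, \emph{The topology of elementary submodels}, Topology Appl. 82 (1998), 239--266.

\bibitem{Ka1} A. Kanamori, \emph{Perfect-set forcing for uncountable cardinals}, Ann. Math. Logic 19 (1980), 97--114.

\bibitem{Ka2} A. Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, Berlin, 2003.

\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{KT} K. Kunen, F.~D. Tall, \emph{The real line in elementary submodels of set theory}, J. Symbolic Logic 65 (2000), 683--691.

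\bibitem{M} W.~J. Mitchell, \emph{J\'onsson cardinals, Erd\H os cardinals, and the core model}, J. Symbolic Logic 64 (1999), 1065--1086.

\bibitem{S} S. Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, Berlin, 1998.

\bibitem{T1} F.~D. Tall, \emph{If it looks and smells like the reals\dots}, Fund. Math. 163 (2000), 1--11.

\bibitem{T2} F.~D. Tall, \emph{An irrational problem}, Fund. Math. 175 (2002), 259--269.

\bibitem{U} T. Usuba, \emph{Notes on elementary submodel spaces}, RIMS K\^oky\^uroku, No. 1987.

\bibitem{VW} B. Veli\v ckovi\'c, W.~H. Woodin, \emph{Complexity of reals in inner models of set theory}, Ann. Pure Appl. Logic 92 (1998), 283--295.

\bibitem{W} P.~D. Welch, \emph{On possible non-homeomorphic substructures of the real line}, Proc. Amer. Math. Soc. 130 (2002), 2771--2775.

\end{thebibliography}

\end{document}
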